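\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ra}{\rightarrow}
\newcommand{\dra}{\dashrightarrow}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\Al}{\mathfrak{A}}
\DeclareMathOperator{\Mon}{Mon}

\begin{document}
\title{Non-Galois maps between K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the work of Nikulin and Mukai, a Galois map between two K3 surfaces has degree at most $960$. We classify the dominant meromorphic maps between K3 surfaces whose Galois closure is not of general type. These include all the maps between non-algebraic K3 surfaces. In large degree the indecomposable ones come from isogenies of tori, from isogenies of elliptic fibres, or from a third family, whose monodromy groups are alternating or symmetric. This family contains maps between Kummer surfaces of every odd degree $d\geq 11$. For $d>960$, the group $\Sy_d$ occurs in degree $d$ in the classification if and only if $d\not\equiv1\pmod{24}$.
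\end{abstract}

\maketitle

\section{Introduction}
A dominant meromorphic map $f:X\dra Y$ between K3 surfaces is Galois exactly when it is the quotient by a finite group of symplectic automorphisms. These groups were determined by Nikulin \cite{Nik} in the abelian case and by Mukai \cite{Muk} in general, and their order is at most $960$. Garbagnati \cite{Gar} studied the effect of such quotient maps on cohomology, in particular for the map $Km(A)\dra Km(A)$ of degree $16$ on a Kummer surface. It is natural to ask which other maps there are, and which groups replace Mukai's list when $f$ is not Galois.

Maps between K3 surfaces are considered in general in \cite{Nik2}, and for large Picard number in \cite{Ino}, \cite{Ma}. Two constructions of unbounded degree are classical (cf.\ \cite{Ded}): isogenies of tori descend to their Kummer surfaces, and an elliptic K3 surface can be divided by the $n$-torsion of its fibres. The indecomposable factors of these maps have monodromy groups of affine type. Some base changes of small degree are also well known \cite{Ino}, \cite{Kuw}.

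Here we describe all the maps whose Galois closure is not a surface of general type. This condition holds exactly when no divisor supported on the branch curve has positive square. So it is automatic if the surfaces are not algebraic, and for those surfaces the description is complete. In {\it Section \ref{sec: Nikulin}} we show that a Galois closure of Kodaira dimension zero corresponds to Nikulin's construction, applied to a pair of groups acting on a K3 surface or on a torus. In {\it Section \ref{sec: classification}} we show that each of the other maps is a fibrewise isogeny followed by a base change, and we determine the base changes which occur (Proposition \ref{prop: base change}, Theorem \ref{thm: classification}). Above Mukai's bound $960$, this leaves the two classical constructions and one further kind of indecomposable map, with monodromy group $\Al_d$ or $\Sy_d$ (Theorem \ref{thm: large degree}).

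In {\it Section \ref{sec: examples}} we prove that the third kind exists. If $E$ is the elliptic curve with $j=0$, then for every $d\geq10$ a K3 surface maps onto $Km(E\times E)$ with degree $d$ and monodromy group $\Al_d$ or $\Sy_d$. For odd $d$ the source is again a Kummer surface (Theorem \ref{thm: Kummer}). Hence every finite group is contained in the monodromy group of an indecomposable map between Kummer surfaces. To our knowledge these are the first indecomposable maps of unbounded degree between K3 surfaces which do not come from the two classical constructions. We also find the exact degrees $d>960$ in which $\Sy_d$ occurs (Theorem \ref{thm: symmetric}). The examples were suggested by Thurston's flat cone metrics on the sphere \cite{Thu}. The relation between their moduli and isotrivial K3 surfaces is known, see \cite{Kon}.

We do not classify the maps between projective K3 surfaces whose Galois closure is of general type. That case contains the question whether a very general projective K3 surface has a self-map of degree greater than one \cite{Ded}. Negative answers are stated in \cite{Chen} and \cite{KK}, while the question is listed as open in \cite[Problem 8]{Rep}. Nothing below depends on it.

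\section{Nikulin's construction and the Galois closure}\label{sec: Nikulin}
All surfaces are compact complex surfaces, not necessarily algebraic. We use freely the Enriques--Kodaira classification and Kodaira's theory of elliptic surfaces (cf.\ \cite{BHPV}). Elliptic fibrations are not assumed to have a section. Maps are considered up to isomorphisms of the source and of the target.

Let $f:X\dra Y$ be a dominant meromorphic map of degree $d$ between K3 surfaces. Choose a sequence of blow ups $Z\ra X$ such that the induced map $h:Z\ra Y$ is holomorphic, and let $Z\ra\overline Z\ra Y$ be its Stein factorization.

\begin{defi}
The \textbf{branch curve} $B\subset Y$ of $f$ is the branch locus of the finite map $\overline Z\ra Y$. The \textbf{monodromy group} $\Mon(f)\subset\Sy_d$ is the image of $\pi_1(Y\setminus B)$ acting on a fibre. The \textbf{Galois closure} $W$ is the minimal model of the normal finite cover of $Y$ defined by the kernel of this action. The map $f$ is \textbf{indecomposable} if $d>1$ and $f$ is not a composition of two maps of degree greater than one between K3 surfaces.
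\end{defi}

The two form of $Y$ pulls back to a nonzero holomorphic two form $\omega_W$. So $\kappa(W)\geq0$ and the minimal model is unique. Hence $G=\Mon(f)$ acts biregularly on $W$, and it preserves $\omega_W$. If $H\subset G$ is the stabilizer of a sheet, $f$ is bimeromorphic to $W/H\ra W/G$.

\begin{lemma}\label{lemma: sandwich}
Let $S$ be a smooth minimal surface.\\
(i) If a K3 surface dominates $S$ and $p_g(S)\geq1$, then $S$ is a K3 surface.\\
(ii) If $S$ dominates a K3 surface and $K_S$ is trivial, then $S$ is a K3 surface or a torus.
\end{lemma}
\begin{proof}
(i) All plurigenera of $S$ equal $1$, so $K_S$ is torsion and has a section. Thus it is trivial. A simply connected surface maps onto $S$, so $\pi_1(S)$ is finite and $S$ is a K3 surface.

(ii) We have to exclude that $b_1(S)$ is odd. After blowing up $S$ we may pull back a K\"ahler form of the K3 surface. We get a class of positive square, orthogonal to the real and imaginary parts of all holomorphic two forms. So $b^+>2p_g$, whereas $b^+=2p_g$ when $b_1$ is odd.
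\end{proof}

\begin{rem}
By (i), every intermediate cover of $\overline Z\ra Y$ is bimeromorphic to a K3 surface. So a map of degree $d>1$ is indecomposable if and only if $\Mon(f)$ is primitive. We will often use that a nontrivial abelian normal subgroup of a primitive group is regular and elementary abelian. If there is one, the group is said to be of affine type.
\end{rem}

\begin{defi}
Let $S$ be a K3 surface or a torus. Let $H\subset G$ be finite groups of automorphisms of $S$ which preserve the two form, and assume that $S/H$ is bimeromorphic to a K3 surface. The map induced between the minimal resolutions of $S/H$ and $S/G$ is called a \textbf{Nikulin map}.
\end{defi}

We recall the bounds on these groups.

\begin{theorem}\label{thm: known}
(i) {\rm \cite{Nik}, \cite{Muk}} If $S$ is a K3 surface, then $|G|\leq960$ and the prime divisors of $|G|$ are at most $7$. If moreover $G\neq1$, then $H^2(S,\Z)^G$ has rank at most $14$.\\
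(ii) {\rm \cite{Fuj}} If $S$ is a torus, the translations in $G$ form a subgroup of index at most $24$.
\end{theorem}

\begin{prop}\label{prop: kappa zero}
The following are equivalent: (a) $\kappa(W)=0$; (b) $f$ is a Nikulin map; (c) the intersection matrix of the components of $B$ is negative definite.
\end{prop}
\begin{proof}
If $\kappa(W)=0$, the form $\omega_W$ trivializes $K_W$. By Lemma \ref{lemma: sandwich}, $W$ is a K3 surface or a torus, and (b) follows.

Assume (b). The points of $S$ with nontrivial stabilizer are isolated. So $B$ is contained in the exceptional locus of $Y\ra S/G$, which gives (c).

Assume (c). Then $B$ is an $ADE$ configuration of $(-2)$-curves, and we contract it to a surface $\overline Y$ with rational double points. The Galois cover of $Y\setminus B$ extends to a normal finite cover of $\overline Y$. Near a singular point this cover has the form $\C^2/\Gamma'\ra\C^2/\Gamma$ with $\Gamma'\subset\Gamma\subset SL_2(\C)$. So its minimal resolution has trivial canonical bundle, which gives (a).
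\end{proof}

\section{Elliptic fibrations and the classification}\label{sec: classification}
Let $\pi:Y\ra\PP^1$ be an elliptic fibration on a K3 surface. It has no multiple fibres, so it has sections locally on the base. For $y\in\PP^1$ let $n_y\geq0$ be the order of pole of the $j$-invariant, and write the Euler number of the fibre as $12\mu_y+n_y$. Put $m_y=\lfloor 1/(1-\mu_y)\rfloor$. The values are
$$
\begin{array}{c|cccccccc}
\mbox{fibre}&I_n&II&III&IV&I_n^*&IV^*&III^*&II^*\\ \hline
\mu_y&0&1/6&1/4&1/3&1/2&2/3&3/4&5/6\\
m_y&1&1&1&1&2&3&4&6
\end{array}
$$
where $n\geq0$. Since $Y$ has Euler number $24$,
\begin{equation}\label{eq: 24}
\sum_y\mu_y+\frac{\deg j}{12}=2.
\end{equation}

For a finite map $\varphi:C\ra\PP^1$ from a smooth curve, let $e_x$ be the ramification index at $x\in C$. Let $Y_\varphi\ra C$ be the relatively minimal model of $Y\times_{\PP^1}C$. It has local sections, and its invariants are
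\begin{equation}\label{eq: local}
n_x=e_xn_y,\qquad \mu_x=e_x\mu_y-\lfloor e_x\mu_y\rfloor,\qquad y=\varphi(x).
\end{equation}
In fact $12\mu_y+n_y$ is the order of the discriminant of a local minimal Weierstrass equation. This order is multiplied by $e_x$, and then it drops by a multiple of $12$ when the equation is made minimal again. Since $0\leq\mu_x<1$, formula \eqref{eq: local} follows.

\begin{prop}\label{prop: base change}
Let $\varphi:\PP^1\ra\PP^1$ have degree $d$. Then $Y_\varphi$ is a K3 surface if and only if
\begin{equation}\label{eq: admissible}
e_x\leq m_{\varphi(x)}\quad\mbox{for all }x.
\end{equation}
The monodromy group of $Y_\varphi\dra Y$ is that of $\varphi$.
\end{prop}
\begin{proof}
By Noether's formula, \eqref{eq: 24} and \eqref{eq: local},
$$\chi(\mathcal O_{Y_\varphi})=\sum_x\mu_x+\frac{d\deg j}{12}=2d-\sum_x\lfloor e_x\mu_{\varphi(x)}\rfloor .$$
The Hurwitz formula reads $2d=2+\sum_x(e_x-1)$, so
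$$\chi(\mathcal O_{Y_\varphi})=2+\sum_x\left(e_x-1-\lfloor e_x\mu_{\varphi(x)}\rfloor\right).$$
Each term of the sum is nonnegative, and it vanishes exactly when $e_x(1-\mu_{\varphi(x)})\leq1$. Hence \eqref{eq: admissible} is equivalent to $\chi(\mathcal O_{Y_\varphi})=2$. There are no multiple fibres, so by the canonical bundle formula this means that $Y_\varphi$ is a K3 surface. The last statement holds because the fibres of $\pi$ are connected.
\end{proof}

\begin{defi}
A map $Y_\varphi\dra Y$, with $\varphi:\PP^1\ra\PP^1$ satisfying \eqref{eq: admissible}, is an \textbf{admissible base change}. A dominant map between two elliptic K3 surfaces which commutes with the projections to $\PP^1$ is a \textbf{fibrewise isogeny}.
\end{defi}

\begin{rem}\label{rem: isogeny}
On a general fibre $X_t$, a fibrewise isogeny $f$ is the quotient by a finite group of translations $K\subset H_1(X_t,\Q/\Z)$, invariant under the monodromy of the fibration. The image of $\pi_1(Y_t)$ in $\Mon(f)$ is a regular normal subgroup isomorphic to $K$. So $K\simeq\Z/p\Z$ or $(\Z/p\Z)^2$, with $p$ prime, if $f$ is indecomposable.

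Conversely every finite invariant subgroup $K$ occurs. Since $X$ is isomorphic to its Jacobian fibration locally on the base, $x\mapsto x+K$ is a meromorphic map from $X$ to a symmetric power of $X$. The two form is invariant under translations, so it descends to the image. By Lemma \ref{lemma: sandwich} the image is bimeromorphic to a K3 surface.
\end{rem}

\begin{lemma}\label{lemma: vertical}
The branch curve of $f$ is contained in fibres of an elliptic fibration of $Y$ if and only if $f$ is a fibrewise isogeny followed by an admissible base change.
\end{lemma}
\begin{proof}
Such a composition is unramified over a general fibre. Conversely, assume that $B$ lies in fibres of $\pi$, and let $Z\ra C\stackrel{\varphi}{\ra}\PP^1$ be the Stein factorization of $\pi\circ h$. Then $C\simeq\PP^1$, because $b_1(Z)=0$. A general fibre $\Phi$ of $Z\ra C$ is an unramified cover of a smooth fibre of $\pi$, so it has genus one and $K_Z\cdot\Phi=0$. The divisor $K_Z$ is a positive combination of all the exceptional curves of $Z\ra X$. Hence these curves lie in fibres, and the fibration descends to $X$.

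Now $f$ factors as $X\dra Y_\varphi\dra Y$. The surface $Y_\varphi$ is relatively minimal with $p_g\geq1$, so it is minimal. It is a K3 surface by Lemma \ref{lemma: sandwich}, and $\varphi$ satisfies \eqref{eq: admissible} by Proposition \ref{prop: base change}.
\end{proof}

\begin{theorem}\label{thm: classification}
For a dominant meromorphic map $f:X\dra Y$ between K3 surfaces the following are equivalent:\\
(1) the Galois closure $W$ is not of general type;\\
(2) no divisor supported on $B$ has positive square;\\
(3) $f$ is a Nikulin map, or a fibrewise isogeny followed by an admissible base change.\\
If $Y$ is not algebraic, these conditions hold for every $f$.
\end{theorem}
\begin{proof}
$(1)\Rightarrow(2)$. By Proposition \ref{prop: kappa zero} we may assume that $\kappa(W)=1$. The pluricanonical fibration $W\ra C$ is elliptic and $G$-equivariant, and the divisor of $\omega_W$ lies in fibres. An element $g\neq1$ of $G$ preserves $\omega_W$, so every curve fixed pointwise by $g$ lies in this divisor. Thus $G$ acts freely outside finitely many fibres, and $W/G\ra C/G$ has general fibre of genus one. Its relatively minimal model is a minimal surface bimeromorphic to $Y$, hence it is $Y$. So $B$ lies in fibres, and (2) follows.

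$(2)\Rightarrow(3)$. By Proposition \ref{prop: kappa zero} we may assume that the intersection matrix of $B$ is negative semidefinite and degenerate. Let $D=D_+-D_-\neq0$ be supported on $B$, with $D^2=0$, where $D_\pm$ are effective without common components. The three terms of $D^2=D_+^2+D_-^2-2D_+\cdot D_-$ are nonpositive, so they vanish. We obtain an effective divisor $F\neq0$ supported on $B$ with $F^2=0$. By semidefiniteness it is orthogonal to all the components of $B$, and so it is nef.

If $Y$ is projective, $F$ is linearly equivalent to a multiple of the fibre of an elliptic fibration \cite[Chapter 2]{Huy}, and $B$ lies in fibres. If $Y$ is not projective, Riemann--Roch gives $h^0(F)\geq2$. Then $Y$ has algebraic dimension one, and all its curves lie in fibres of the algebraic reduction, which is elliptic. In both cases Lemma \ref{lemma: vertical} applies.

$(3)\Rightarrow(1)$. In the first case $\kappa(W)=0$. In the second case $B$ lies in fibres, so $W$ is covered by curves of genus one.

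Finally, a surface with a divisor of positive square is projective.
\end{proof}

To study the degree of a base change we put
\begin{equation}\label{eq: delta}
\delta=2-\sum_y\Big(1-\frac1{m_y}\Big)=\sum_{\mu_y<1/2}\mu_y+\frac{\deg j}{12}\ \in\ \frac1{12}\Z_{\geq0}.
\end{equation}
The second equality follows from \eqref{eq: 24} and the table. For $\varphi:C\ra\PP^1$ of degree $d$, the Hurwitz formula becomes
\begin{equation}\label{eq: Hurwitz}
\sum_{x\in C}\Big(1-\frac{e_x}{m_{\varphi(x)}}\Big)=2-2g(C)-d\delta .
\end{equation}
Condition \eqref{eq: admissible} says that all the terms on the left are nonnegative. We also need the following result, which relies on the classification of the finite simple groups.

\begin{theorem}\label{thm: LS}{\rm \cite{LS}}
If a primitive subgroup of $\Sy_d$ does not contain $\Al_d$, each of its nontrivial elements moves at least $2(\sqrt d-1)$ points.
\end{theorem}

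\begin{theorem}\label{thm: large degree}
Let $f:X\dra Y$ be an indecomposable map of degree $d>960$ between K3 surfaces, whose Galois closure is not of general type. Then one of the following holds, where $p$ denotes a prime.\\
(a) $X$ and $Y$ are resolutions of quotients of tori, and $f$ is induced by an isogeny with kernel $(\Z/p\Z)^k$, where $k\leq4$ and $d=p^k$.\\
(b) $f$ is a fibrewise isogeny of degree $p$ or $p^2$.\\
(c) $f$ is an admissible base change of a fibration with singular fibres
$$3IV^*,\qquad I_0^*+2III^*\qquad\mbox{or}\qquad I_0^*+IV^*+II^*,$$
and $\Mon(f)$ is $\Al_d$ or $\Sy_d$. If $d\equiv1\pmod{24}$ it is $\Al_d$.\\
In the cases (a) and (b), $\Mon(f)$ is of affine type.
\end{theorem}
\begin{proof}
By Theorem \ref{thm: classification}, $f$ is a Nikulin map, a fibrewise isogeny or an admissible base change. Fibrewise isogenies give (b), by Remark \ref{rem: isogeny}.

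\textbf{Nikulin maps.} Since $[G:H]>960$, Theorem \ref{thm: known} shows that $S$ is a torus and that the group $T$ of translations in $G$ is not contained in $H$. The subgroup $H$ is maximal, so $G=HT$. The image of $T$ in $\Mon(f)$ is a nontrivial abelian normal subgroup. Hence it is regular, and $T/(T\cap H)\simeq(\Z/p\Z)^k$ with $k\leq4$. The map $f$ is induced by the isogeny $S/(T\cap H)\ra S/T$. This is (a).

\textbf{Base changes.} By \eqref{eq: Hurwitz} we have $d\delta\leq2$. Since $d>24$, this forces $\delta=0$. By \eqref{eq: delta}, $j$ is constant, all singular fibres have $m_y>1$, and these numbers $m_y$ form one of the lists
$$(2,2,2,2),\quad(3,3,3),\quad(2,4,4),\quad(2,3,6).$$
Let $\sigma_y\in\Sy_d$ be the local monodromy of $\varphi$ at $y$.

Assume first that $\sigma_y^{m_y}=1$ for all $y$, which is automatic for the first list. Then the monodromy of $\varphi$ factors through the orbifold fundamental group, a plane crystallographic group. So there is a Galois cover $\psi:C\ra\PP^1$ with $C$ of genus one, which factors through $\varphi$ and has ramification index $m_y$ over each $y$. By \eqref{eq: local}, $Y_\psi\ra C$ has no singular fibres. Its canonical bundle is numerically trivial and has a section, so it is trivial. Its Euler number is zero, so $Y_\psi$ is a torus by Lemma \ref{lemma: sandwich}. It is a Galois cover of $Y$ which dominates $X$. Thus $f$ is a Nikulin map and we are in case (a).

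Assume now that $\sigma_y^{m_y}\neq1$ for some $y$. This permutation moves only the points in the cycles of $\sigma_y$ whose length $e$ does not divide $m=m_y$. For such a cycle $(e,m)$ is $(2,3)$, $(3,4)$, $(4,6)$ or $(5,6)$. So $e\leq30(1-e/m)$, with equality only for $(5,6)$. By \eqref{eq: Hurwitz}, $\sigma_y^{m_y}$ moves at most $60$ points. If it moves exactly $60$, the list is $(2,3,6)$ and all the cycles over the fibre $I_0^*$ have length two, so $d$ is even and $d>961$. In any case it moves fewer than $2(\sqrt d-1)$ points. By Theorem \ref{thm: LS}, $\Mon(f)\supset\Al_d$.

Finally let $d\equiv1\pmod{24}$, and let $N_y$ be the number of cycles of $\sigma_y$ for each of the three singular fibres. The Hurwitz formula gives $\sum N_y=d+2$. On the other hand $N_y\geq\lceil d/m_y\rceil=(d-1)/m_y+1$ and $\sum1/m_y=1$. So these three inequalities are equalities, and
$$d-N_y=(d-1)(m_y-1)/m_y.$$
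This number is even for $m_y=2,3,4,6$. Hence every $\sigma_y$ is an even permutation.
\end{proof}

The classification also gives restrictions which hold in every degree.

\begin{cor}\label{cor: restrictions}
Let $f:X\dra Y$ have degree $d>1$, with Galois closure not of general type.\\
(i) If $Y$ has Picard number at most $7$, then $f$ is a fibrewise isogeny.\\
(ii) If $Y$ has no elliptic fibration and is not bimeromorphic to a torus quotient, then $d\leq960$.\\
(iii) If $Y$ has no isotrivial elliptic fibration and is not bimeromorphic to a torus quotient, then $d$ is a square times a product of primes $p\leq13$.
\end{cor}
\begin{proof}
(i) For a Nikulin map, $Y\ra S/G$ contracts $22-\operatorname{rk}H^2(S,\Z)^G\geq8$ curves. A base change of degree greater than one has at least two branch points, and each of the corresponding fibres has at least five components. In both cases the Picard number is at least $8$.

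(ii) This follows from Theorems \ref{thm: classification} and \ref{thm: known}.

(iii) Nikulin maps are covered by Theorem \ref{thm: known}, so we consider a fibration with $j$ nonconstant. For a fibrewise isogeny write $K\simeq\Z/u\Z\times\Z/uv\Z$, of order $u^2v$. If $p$ divides $v$, then $(uv/p)K$ is an invariant subgroup of order $p$. So $j$ lifts to the modular curve $X_0(p)$, which must have genus zero. Hence $p\in\{2,3,5,7,13\}$.

For a base change of degree $k$ we have $\delta>0$, so $k\leq24$. If $k>12$, then $\delta=1/12$, and the numbers $m_y>1$ are $(2,3,4)$. The Hurwitz formula then gives $\lceil k/2\rceil+\lceil k/3\rceil+\lceil k/4\rceil\leq k+2$. This excludes $k=13,17,19,23$.
\end{proof}

\section{Maps onto $Km(E\times E)$}\label{sec: examples}
We now show that case (c) of Theorem \ref{thm: large degree} occurs in every large degree. By Proposition \ref{prop: base change} and Riemann's existence theorem, it suffices to exhibit suitable permutations. They are composed from right to left.

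\subsection{Preliminaries on $Km(E\times E)$}
Let $\zeta=e^{2\pi i/3}$ and $E=\C/\Z[\zeta]$. We write $A_2(n)$ for the positive definite root lattice $A_2$ with the form multiplied by $n$. An even positive definite lattice of rank two with an isometry of order three is of this form.

We recall from \cite{SI} that a K3 surface of Picard number $20$ is determined by its oriented transcendental lattice $T$, and that it is a Kummer surface if and only if all squares in $T$ are divisible by $4$. Moreover $T_{Km(E\times E)}=T_{E\times E}(2)=A_2(2)$.

\begin{lemma}\label{lemma: Kummer}
The elliptic K3 surface
$$Y:\quad y^2=x^3+t^5(t-1)^4$$
has singular fibres $II^*$, $IV^*$, $I_0^*$ over $0,1,\infty$, and it is isomorphic to $Km(E\times E)$. If $Y_\varphi$ is an admissible base change of odd degree, then $Y_\varphi$ is a Kummer surface.
\end{lemma}
\begin{proof}
The fibres are read from the vanishing orders $5,4,3$. Their components and the zero section span $U\oplus E_8(-1)\oplus E_6(-1)\oplus D_4(-1)$, of rank $20$. There are no nonzero torsion sections, because of the fibre $II^*$. So this lattice is $NS(Y)$, and $T_Y$ has discriminant $12$. The automorphism $x\mapsto\zeta x$ acts on $T_Y$ with order three. Hence $T_Y=A_2(2)$. This lattice has an isometry reversing the orientation, so $Y\simeq Km(E\times E)$.

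The automorphism lifts to $Y_\varphi$, so $T_{Y_\varphi}=A_2(n)$ for some $n$. If $d=\deg\varphi$, the pull back of $T_Y$ is a $\Z[\zeta]$-submodule isometric to $A_2(2d)$. Thus $2d=n|\alpha|^2$ with $\alpha\in\Z[\zeta]$. The prime $2$ is inert in $\Z[\zeta]$, so it divides $|\alpha|^2$ to an even power. If $d$ is odd, $n$ is even and $Y_\varphi$ is a Kummer surface.
\end{proof}

\subsection{A criterion for primitivity}
Let $(m_1,m_2,m_3)$ be $(2,3,6)$ or $(2,4,4)$. Let $a,b$ generate a transitive permutation group, and put $c=ba$. Assume that the cycles of $a,b,c$ have lengths at most $m_1,m_2,m_3$ respectively. We call a cycle \textbf{irregular} if its length does not divide the corresponding $m_i$. Put $\tau=b^{-1}aba$ in the first case and $\tau=b^2a$ in the second.

\begin{lemma}\label{lemma: primitive}
Assume that none of $a,b,c$ has two irregular cycles of the same length, and that $\tau$ has a fixed point. If $\langle a,b\rangle$ is imprimitive, it acts on some system of blocks as a regular cyclic group of order $2$ or $3$. The induced permutations satisfy $\bar a^{m_1}=\bar b^{m_2}=\bar c^{m_3}=\bar\tau=1$.
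\end{lemma}
\begin{proof}
Choose maximal proper blocks, of size $k\geq2$. The action on the blocks is primitive. Suppose that $\bar a$, $\bar b$ or $\bar c$ has an irregular cycle, of length $e$. Then $2e>m_i$. The cycles above it have lengths divisible by $e$ and at most $m_i$, so they are $k$ cycles of length $e$. This is excluded by the hypothesis.

Hence the action on the blocks factors through
$$\Gamma=\langle a,b\ |\ a^{m_1},\ b^{m_2},\ (ba)^{m_3}\rangle .$$
This is a plane crystallographic group. Its translations form a normal subgroup $\Lambda\simeq\Z^2$, with cyclic quotient of order $m_3$. The element $\tau$ lies in $\Lambda$, and adding the relation $\tau=1$ gives a group of order at most $m_3$. So $\Lambda$ is the normal closure of $\tau$.

The image of $\Lambda$ is an abelian normal subgroup of a primitive group, hence it is trivial or regular. Since $\bar\tau$ fixes a block, $\bar\tau=1$. Thus $\Lambda$ acts trivially, and the group induced on the blocks is a primitive cyclic group of order dividing $m_3$.
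\end{proof}

\subsection{The fibres $I_0^*+IV^*+II^*$}

\begin{theorem}\label{thm: Kummer}
For every $d\geq10$ there are a projective K3 surface $X_d$ and an indecomposable rational map $f_d:X_d\dra Km(E\times E)$ of degree $d$ with
$$\Mon(f_d)=\left\{\begin{array}{ll}\Al_d&\mbox{ if }d\equiv1\pmod{12},\\ \Sy_d&\mbox{ otherwise.}\end{array}\right.$$
If $d$ is odd, $X_d$ is a Kummer surface.
\end{theorem}
\begin{proof}
Write $d=6r+2\ell-1$ if $d$ is odd and $d=6r+2\ell+2$ if $d$ is even, with $r\geq1$ and $\ell\in\{0,1,2\}$. The cover we construct is a long thin flat cylinder, closed by a cap at each end.

\textbf{The cylinder.} Take the symbols $p_i,x_i,y_i,q_i,x_i',y_i'$ for $1\leq i\leq r$. We start from
$$a=\prod_{i=1}^r(x_i\ x_i')(y_i\ y_i')\prod_{i=1}^{r-1}(q_i\ p_{i+1}),\qquad b=\prod_{i=1}^r(p_i\ x_i\ y_i)(q_i\ x_i'\ y_i').$$
For $1\leq i<r$ the product $c=ba$ has the cycle
$$(x_i'\ y_i\ q_i\ x_{i+1}\ y_{i+1}'\ p_{i+1}).$$
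These cycles are not affected by the following changes.

\textbf{The first cap.} According to the value of $\ell$:\\
$\bullet$ If $\ell=0$, delete $p_1$, and replace the cycle $(p_1\ x_1\ y_1)$ of $b$ by $(x_1\ y_1)$. Then $c$ has the cycle $(x_1\ y_1')$.\\
$\bullet$ If $\ell=1$, add a symbol $s$ fixed by $b$, and add $(p_1\ s)$ to $a$. Then $c$ has the cycle $(x_1\ y_1'\ p_1\ s)$.\\
$\bullet$ If $\ell=2$, add symbols $s,s',s''$, add $(p_1\ s)(s'\ s'')$ to $a$, and add $(s\ s')$ to $b$. Then $c$ has the cycle $(x_1\ y_1'\ p_1\ s'\ s''\ s)$.

\textbf{The second cap.} According to the value of $d$:\\
$\bullet$ If $d$ is odd, make no change. Then $a$ fixes $q_r$ and $c$ has the cycle $(x_r'\ y_r\ q_r)$.\\
$\bullet$ If $d$ is even and $d\not\equiv10\pmod{12}$, add symbols $t,t',t''$, add $(q_r\ t)$ to $a$, and add $(t\ t'\ t'')$ to $b$. Then $a$ fixes $t'$ and $t''$, and $c$ has the cycle $(x_r'\ y_r\ q_r\ t'\ t''\ t)$.\\
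$\bullet$ If $d\equiv10\pmod{12}$, do the same and also add $(t'\ t'')$ to $a$. Then $c$ fixes $t''$ and has the cycle $(x_r'\ y_r\ q_r\ t'\ t)$.

\textbf{The surface $X_d$.} We have obtained a transitive group on $d$ symbols, and the cycles of $a,b,c$ have lengths at most $2,3,6$. Let $\varphi:C\ra\PP^1$ be the cover with local monodromies $a,b,c^{-1}$ at $\infty,1,0$. We apply \eqref{eq: Hurwitz} to the fibration of Lemma \ref{lemma: Kummer}, for which $\delta=0$. The first cap contributes $\frac13+\frac23$ to the left hand side in all three cases. The second cap contributes $\frac12+\frac12$ in the first two cases and $\frac16+\frac56$ in the third. All other terms vanish. So $g(C)=0$, and $X_d=Y_\varphi$ is a K3 surface by Proposition \ref{prop: base change}. The map $f_d:X_d\dra Y$ has monodromy group $\langle a,b\rangle$. For odd $d$, $X_d$ is a Kummer surface by Lemma \ref{lemma: Kummer}.

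\textbf{Primitivity.} The irregular cycles are one $2$-cycle of $b$ if $\ell\neq1$, one $4$-cycle of $c$ if $\ell=1$, and one $5$-cycle of $c$ if $d\equiv10\pmod{12}$. Moreover $\tau=b^{-1}aba$ fixes $x_1$, since its factors send
$$x_1\mapsto x_1'\mapsto y_1'\mapsto y_1\mapsto x_1.$$
So Lemma \ref{lemma: primitive} applies. On a system of three blocks as in the lemma, $\bar a=1$ and $\bar b$ is a $3$-cycle. This is impossible, because $b$ has a cycle of length $1$ or $2$ in the first cap. On a system of two blocks, $\bar b=1$ and $\bar a=\bar c$ is a transposition. This is impossible, because $a$ or $c$ has a fixed point in the second cap. Hence $\langle a,b\rangle$ is primitive and $f_d$ is indecomposable.

\textbf{The monodromy group.} If $\ell\neq1$, then $b^3$ is a transposition, and so the group is $\Sy_d$. If $\ell=1$, then $c^{30}$ moves exactly four points. Since $d\geq10$, Theorem \ref{thm: LS} shows that the group contains $\Al_d$. In this case $b$ is even, and we count the transpositions in $a$:
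$$
\begin{array}{c|ccc}
d&6r+1&6r+4,\ r\mbox{ even}&6r+4,\ r\mbox{ odd}\\ \hline
\mbox{transpositions in }a&3r&3r+1&3r+2
\end{array}
$$
This number is even only if $d=6r+1$ with $r$ even, that is, if $d\equiv1\pmod{12}$.
\end{proof}

\subsection{The fibres $I_0^*+2III^*$}
A second series of examples supplies the remaining symmetric groups.

\begin{theorem}\label{thm: symmetric}
For $d>960$ the following are equivalent:\\
(1) $\Sy_d$ is the monodromy group of a map of degree $d$ between projective K3 surfaces whose Galois closure is not of general type;\\
(2) $\Sy_d$ is the monodromy group of a map of degree $d$ between non-algebraic K3 surfaces;\\
(3) $d\not\equiv1\pmod{24}$.
\end{theorem}
\begin{proof}
The group $\Sy_d$ is primitive and not of affine type. So each of (1) and (2) implies (3), by Theorems \ref{thm: classification} and \ref{thm: large degree}.

Assume (3). The maps of Theorem \ref{thm: Kummer} are admissible base changes, so they give (1) unless $d\equiv13\pmod{24}$. In that case $d=4r+1$ with $r$ odd. We use the K3 surface
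$$y^2=x^3+t^3(t-1)^3x,$$
with singular fibres $I_0^*+2III^*$. On the symbols $s$ and $p_i,x_i,q_i,y_i$, $1\leq i\leq r$, put
$$a=(s\ p_1)\prod_{i=1}^r(x_i\ y_i)\prod_{i=1}^{r-1}(q_i\ p_{i+1}),\qquad b=\prod_{i=1}^r(p_i\ x_i\ q_i\ y_i).$$
These generate a transitive group, and
$$c=ba=(x_1\ p_1\ s)(y_r\ q_r)\prod_{i=1}^{r-1}(y_i\ q_i\ x_{i+1}\ p_{i+1}).$$
The permutations $a,b,c$ have $2r+1$, $r+1$ and $r+1$ cycles, in total $d+2$. So the cover has genus zero, and it defines an admissible base change.

The only irregular cycle is the $3$-cycle of $c$, and $\tau=b^2a$ fixes $x_1$. A cyclic group as in Lemma \ref{lemma: primitive} would be generated by $\bar b$, which is impossible because $b$ fixes $s$. So the group is primitive. It contains the $3$-cycle $c^4$ and the odd permutation $b$, hence it is $\Sy_d$. This proves (1).

For (2), replace the target $Y$ by its twist by a non-torsion element of the analytic Tate--Shafarevich group $H^2(Y,\mathcal O_Y^*)$. This is a non-algebraic K3 surface, isomorphic to $Y$ locally over $\PP^1$ (cf.\ \cite[Chapter I]{FM}, \cite[Chapter 11]{Huy}). Condition \eqref{eq: admissible} depends only on the fibres. So the same cover $\varphi$ gives a K3 surface and a map with the same monodromy group. The source dominates a non-algebraic surface, so it is not algebraic.
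\end{proof}

\begin{rem}
Consider a triangulation of the sphere with $N$ triangles, in which every vertex has valence at most six. These are the triangulations studied in \cite{Thu}. Its Belyi map has degree $3N$, with ramification indices $2$, $3$ and at most $6$. By Proposition \ref{prop: base change} and Lemma \ref{lemma: Kummer}, each of them defines a map of degree $3N$ from a K3 surface onto $Km(E\times E)$.
\end{rem}

\begin{rem}
The primes $11$ and $13$ do not divide the order of any finite symplectic group of a K3 surface, but both are degrees of maps between non-isotrivial elliptic K3 surfaces (cf.\ Corollary \ref{cor: restrictions}). For general $\lambda$ the surface
$$y^2=x^3+t^3(t-1)^3(t-\lambda)^2x+t^4(t-1)^5(t-\lambda)^3$$
has singular fibres $I_0^*+IV^*+III^*+I_1$. The permutations
$$a=(1\ 4)(2\ 7)(3\ 9)(5\ 10)(6\ 8),\qquad b=(1\ 2\ 3)(4\ 5\ 6)(7\ 8)(9\ 10\ 11)$$
have product $ba=(1\ 5\ 11\ 9)(3\ 10\ 6\ 7)(2\ 8\ 4)$, and they define an admissible base change of degree $11$. For $13$, take an elliptic surface over $X_0(13)\simeq\PP^1$ with the modular $j$-invariant. After a quadratic twist its singular fibres are $I_1+I_{13}+2II+2III$. So it is a K3 surface, and it has a fibrewise isogeny of degree $13$.
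\end{rem}

\begin{thebibliography}{99}
\bibitem{BHPV} W. Barth, K. Hulek, C. Peters, A. Van de Ven, {\it Compact complex surfaces}, second edition, Springer, 2004.
\bibitem{Chen} X. Chen, {\it Self rational maps of K3 surfaces}, arXiv:1008.1619.
\bibitem{Ded} T. Dedieu, {\it Severi varieties and self rational maps of K3 surfaces}, Internat. J. Math. {\bf 20} (2009), 1455--1477.
\bibitem{FM} R. Friedman, J. W. Morgan, {\it Smooth four-manifolds and complex surfaces}, Springer, 1994.
\bibitem{Fuj} A. Fujiki, {\it Finite automorphism groups of complex tori of dimension two}, Publ. Res. Inst. Math. Sci. {\bf 24} (1988), 1--97.
\bibitem{Gar} A. Garbagnati, {\it Symplectic automorphisms on Kummer surfaces}, Geom. Dedicata {\bf 145} (2010), 219--232.
\bibitem{Huy} D. Huybrechts, {\it Lectures on K3 surfaces}, Cambridge University Press, 2016.
\bibitem{Ino} H. Inose, {\it Defining equations of singular K3 surfaces and a notion of isogeny}, in: Proceedings of the International Symposium on Algebraic Geometry (Kyoto, 1977), Kinokuniya, 1978, 495--502.
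\bibitem{KK} I. Karzhemanov, G. Konovalov, {\it Rational maps and K3 surfaces}, arXiv:1910.06655.
\bibitem{Kon} S. Kond\=o, {\it The moduli space of curves of genus 4 and Deligne--Mostow's complex reflection groups}, Adv. Stud. Pure Math. {\bf 36} (2002), 383--400.
\bibitem{Kuw} M. Kuwata, {\it Elliptic K3 surfaces with given Mordell--Weil rank}, Comment. Math. Univ. St. Paul. {\bf 49} (2000), 91--100.
\bibitem{LS} M. W. Liebeck, J. Saxl, {\it Minimal degrees of primitive permutation groups, with an application to monodromy groups of covers of Riemann surfaces}, Proc. London Math. Soc. {\bf 63} (1991), 266--314.
\bibitem{Ma} S. Ma, {\it On K3 surfaces which dominate Kummer surfaces}, arXiv:0905.4107.
\bibitem{Muk} S. Mukai, {\it Finite groups of automorphisms of K3 surfaces and the Mathieu group}, Invent. Math. {\bf 94} (1988), 183--221.
\bibitem{Nik} V. V. Nikulin, {\it Finite groups of automorphisms of K\"ahlerian K3 surfaces}, Trudy Moskov. Mat. Obshch. {\bf 38} (1979), 75--137.
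\bibitem{Nik2} V. V. Nikulin, {\it On rational maps between K3 surfaces}, in: Constantin Carath\'eodory: an international tribute, World Scientific, 1991, 964--995.
\bibitem{Rep} {\it Report on the first Jane Street Math+AI Workshop}, arXiv:2612.50916.
\bibitem{SI} T. Shioda, H. Inose, {\it On singular K3 surfaces}, in: Complex analysis and algebraic geometry, Iwanami Shoten, 1977, 119--136.
\bibitem{Thu} W. P. Thurston, {\it Shapes of polyhedra and triangulations of the sphere}, Geom. Topol. Monogr. {\bf 1} (1998), 511--549.
\end{thebibliography}

\end{document}
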